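# Short proofs of the Barbieri–Bitar theorems on space-filling groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbieri and Bitar proved that being space-filling is a quasi-isometry invariant of finitely generated groups, as are its computable and finitary variants under natural hypotheses. We prove all three statements with one short construction that uses no outside result. We also reprove their theorem that groups quasi-isometric to a real hyperbolic space are computably space-filling, by one induction that works in every dimension.

## 1. Introduction

### Definitions and statements

Groups are finitely generated and carry a left-invariant word metric $d$, with closed balls $B(g,r)$.

Let $G$ act by homeomorphisms on a nonempty compact metrizable space $X$. For a continuous map $R\colon X\to G$ and $x\in X$, put $R_x(g)=gR(g^{-1}x)$. The action is **space-filling** if there are such an $R$ and a function $f\colon\mathbb N\to\mathbb N$ for which
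$$\{R_x^i(1):0\le i\le f(r)\}\ \text{ contains a ball of radius } r\qquad(x\in X,\ r\in\mathbb N).$$
We call $R$ a *movement function* and $f$ a *covering function*. The definition in [1] asks for translates of all finite sets, which is equivalent because every finite set lies in a ball.

For a finite alphabet $A$, the group acts on $A^G$ by $(gx)(h)=x(g^{-1}h)$. A *pattern* is a finite set $q$ of pairs $(w,a)$, where $w$ is a word in the generators and $a\in A$. It *occurs* in $x$ at $g$ if $x(gw)=a$ for all $(w,a)\in q$. A *subshift* is a closed invariant subset of $A^G$, or equivalently the set of configurations in which no pattern from some family occurs. It is *effective* if the family can be taken recursively enumerable, and *of finite type* if it can be taken finite.

A group is **space-filling** if it has a space-filling action. It is **computably space-filling** if it is recursively presented and has an effective space-filling subshift. It is **finitary space-filling** if it has a space-filling subshift of finite type.

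**Theorem 1** ([1, Theorem B]). *Let $G$ and $H$ be quasi-isometric finitely generated groups.*

1. *$G$ is space-filling if and only if $H$ is.*
2. *If both have decidable word problem, then $G$ is computably space-filling if and only if $H$ is.*
3. *If both are finitely presented, then $G$ is finitary space-filling if and only if $H$ is.*

**Theorem 2** ([1, Theorem C]). *For every $n\ge0$, every finitely generated group quasi-isometric to $\mathbb H^{n+1}$ is computably space-filling.*

Theorem A of [1], that a space-filling group has a space-filling subshift, is proved along the way. The applications to decision problems in [1] are independent of Theorems 1 and 2, and we do not treat them.

### Previous work

The notion comes from Kari's plane-filling tile set [8]. Margenstern [9] constructed plane-filling paths in a tiling of the hyperbolic plane. Theorems 1 and 2 are due to Barbieri and Bitar [1], whose proofs are the only ones I know of.

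Their proof of Theorem 1 has three parts.

- For (1), they define space-filling graphs and relate them to actions by compactness. They pull paths back along a *surjective* quasi-isometry. They obtain surjectivity by taking a product with a complete graph, and remove that factor using Hall's marriage theorem.
- For (2), they also characterize computably space-filling groups by computable covering functions, and track these functions through the proof of (1).
- For (3), they give a separate argument. It uses as a black box a modification of Cohen's subshift of finite type encoding quasi-isometries [6]. A second pullback construction follows, and then a first-return argument to pass from $G\times\mathbb Z/m\mathbb Z$ to $G$.

Their proof of Theorem 2 builds nested Hamiltonian paths in the binary tiling. For $\mathbb H^2$ it is a simultaneous induction on four kinds of paths. In higher dimensions it is a different induction on two kinds, with a case distinction on the parity of the dimension.

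### What is new

The statements are unchanged; the contribution is the proofs. Three observations shorten the proof of Theorem 1.

- **Surjectivity is unnecessary.** We list the fibres of a quasi-isometry along the path and skip the empty ones. The space-filling property itself bounds the number of consecutive empty fibres. This removes the product, Hall's theorem and the first-return argument.
- **Configurations need not be shown to encode quasi-isometries.** We need only one Lipschitz bound, which comes from iterating one local rule. This removes Cohen's theorem.
- **One subshift proves all three parts.** It has finitely many rules for each relator of $H$ and each forbidden pattern on $H$, so it inherits effectiveness or finite type. This removes the graph notions and the characterization by computable covering functions.

For Theorem 2 we **subdivide in base 3**, as Peano did [10], and ask only that consecutive tiles touch. The relevant number of boxes is then always odd, so one kind of path suffices in every dimension.

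Several ideas are borrowed. Visiting fibres one after another is from [1]. Coding an action of $H$ by bounded pointers, with relators as local rules, is due to Jeandel [7]. Our use of several nodes per site and a reachability rule follows the versions of Cohen's construction in [2, 3, 4]. In Section 3, the boxes of doubling depth, the alternation of downward and upward paths, and the final compactness argument are from [1]. No result of these papers is assumed.

## 2. Proof of Theorem 1

By symmetry, it suffices to transfer each property from $H$ to $G$.

### Setup

Let $Y\subseteq A^H$ be a space-filling subshift, with movement function $T$, covering function $f$ and family of forbidden patterns $\mathcal F$. In cases (2) and (3) it is given. In case (1), take a space-filling action on a space $Z$, with movement function $T'$. The set $A=T'(Z)$ is finite by compactness, and the map $z\mapsto (T'(h^{-1}z))_{h\in H}$ is continuous and equivariant. Its image is a subshift $Y$, on which $T(y)=y(1)$ produces the same paths as $T'$.

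Let $S$ be the finite symmetric generating set of $H$. Let $W\subseteq S^*$ be a set of defining relators that includes the words $ss^{-1}$. We take $W$ and $\mathcal F$ recursively enumerable in case (2), and finite in case (3).

Fix a quasi-isometry $\psi\colon H\to G$. Choose a map $\varphi\colon G\to H$ and an integer $C$, and then an integer $L$, such that for all $g\in G$, $h,h'\in H$ and $s\in S$,
$$d(\psi(h),\psi(hs))\le C,\qquad d(g,\psi\varphi(g))\le C,\tag{2.1}$$
$$d(\psi(h),\psi(h'))\le 2C+1\ \Longrightarrow\ d(h,h')\le L.\tag{2.2}$$
Put $m=|B_H(1,L)|$ and $b=|B_G(1,C)|$. By (2.2), each fibre of $\psi$ has at most $m$ elements.

### The subshift

A **diagram** is a set $V\subseteq G\times\{1,\dots,m\}$ of *nodes*, each carrying the data below. We write $\bar v\in G$ for the first coordinate of a node $v$.

- A *colour* $c(v)\in A$.
- For each $s\in S$, a *pointer* to a node $v\cdot s$ whose first coordinate lies in $B(\bar v,C)$.
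- A *list* $\ell(v)$, possibly empty, of distinct elements of $B(\bar v,C)$. It has at most $b$ entries.

Following pointers defines $v\cdot w$ for each word $w\in S^*$. Let $X$ be the set of diagrams that satisfy these rules for all $v\in V$ and $g\in G$:

- **(a)** For each $w\in W$, we have $v\cdot w=v$.
- **(b)** For each $q\in\mathcal F$, some $(w,a)\in q$ has $c(v\cdot w)\ne a$.
- **(c)** The element $g$ is in the list of exactly one node.
- **(d)** If $d(\bar v,g)\le C+1$, then $g$ is in $\ell(v\cdot w)$ for some word $w$ of length at most $L$.

We regard a diagram as a configuration on $G$. The symbol at $g$ records which pairs $(g,i)$ are nodes, together with their data, each element $g'\in G$ being written as $g^{-1}g'\in B(1,C)$. The alphabet is finite, and the shift translates diagrams on the left.

A configuration is a diagram exactly when all its pointers lead to nodes. This condition, rule (c) and rule (d) are checked on balls of a fixed radius. Rule (a) for one $w$, or rule (b) for one $q$, is checked on balls of radius $Ck$, where $k$ is the length of the longest word involved. So $X$ is a subshift, defined by finitely many forbidden patterns for each member of $W$ and of $\mathcal F$, and finitely many others.

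In case (3), $X$ is therefore of finite type. In case (2), the word problem of $G$ is decidable, so we can compute these patterns from $w$ or $q$ by testing all labellings of the relevant ball. Hence $X$ is effective. The rules depend on $\psi$ only through the constants $C,L,m$, so $\psi$ need not be computable.

It remains to show that $X$ is nonempty and space-filling.

### The subshift is nonempty

Number each fibre of $\psi$. This identifies $H$ with a set $V\subseteq G\times\{1,\dots,m\}$ in such a way that $\bar h=\psi(h)$. Put $h\cdot s=hs$, colour the nodes by any $y\in Y$, and let $\ell(h)$ list $\varphi^{-1}(h)$ in any order.

This is a diagram by (2.1), and rules (a), (b) and (c) hold by construction. If $d(\psi(h),g)\le C+1$, then $d(\psi(h),\psi\varphi(g))\le2C+1$, so $d(h,\varphi(g))\le L$ by (2.2). This gives (d).

### The subshift is space-filling

Fix $x\in X$. By (a), the pointers define a right action of $H$ on $V$. For a node $v$, define $y_v\in A^H$ by $y_v(h)=c(v\cdot h)$. Rule (b), applied at the nodes $v\cdot h$, says that $y_v\in Y$. We may therefore set
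$$\tau(v)=v\cdot T(y_v),\qquad F(r)=f\bigl(L(r+1)\bigr).$$

**Claim.** *For every node $v$ and every $r\ge0$, the lists of $v,\tau v,\dots,\tau^{F(r)}v$ together contain a ball of radius $r$ in $G$.*

*Proof.* Since $y_{v\cdot h}=h^{-1}y_v$, we have $\tau(v\cdot h)=v\cdot T_{y_v}(h)$, and hence $\tau^iv=v\cdot T^i_{y_v}(1)$. As $f$ is a covering function, there is a node $u$ with
$$u\cdot B_H\bigl(1,L(r+1)\bigr)\subseteq\{v,\tau v,\dots,\tau^{F(r)}v\}.$$
Let $g\in B(\bar u,r)$, and take a geodesic $\bar u=g_0,g_1,\dots,g_k=g$ with $k\le r$. By (d), $g_0\in\ell(u\cdot w_0)$ for a word $w_0$ of length at most $L$. If $g_i\in\ell(u')$, then $d(\bar u',g_{i+1})\le C+1$, so (d) gives $g_{i+1}\in\ell(u'\cdot w_{i+1})$ with $|w_{i+1}|\le L$. Thus $g\in\ell(u\cdot w_0\cdots w_k)$, and this word has length at most $L(r+1)$. ∎

Given $g\in G$, let $v$ be the node whose list contains $g$. Define $\sigma_x(g)$ to be the entry that follows the first occurrence of $g$ in the concatenation
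$$\ell(v)\,\ell(\tau v)\,\ell(\tau^2v)\cdots.\tag{2.3}$$
By the Claim for $\tau v$ with $r=0$, this entry exists and comes from one of the first $F(0)+2$ lists.

Being continuous, $T$ depends on finitely many coordinates. So $\sigma_x(1)$ is determined by $x$ on a ball of fixed radius, and $R(x)=\sigma_x(1)$ is continuous. The definition of $\sigma_x$ commutes with left translations, so $R_x=\sigma_x$.

If $\sigma_x(g)$ comes from $\ell(\tau^kv)$, then by (c) the concatenation used at the next step is the tail of (2.3) that starts with that list. Hence $g,\sigma_x(g),\sigma_x^2(g),\dots$ is the sequence (2.3) read from $g$ onwards. Its first $b(F(r)+2)$ terms include the whole lists of $\tau v,\dots,\tau^{F(r)+1}v$. By the Claim, they contain a ball of radius $r$. So $X$ is space-filling, with covering function $r\mapsto b(F(r)+2)$.

This proves all three parts of Theorem 1. ∎

## 3. Proof of Theorem 2

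We use one standard fact, as does [1]. A finitely generated group quasi-isometric to $\mathbb H^{n+1}$ is word-hyperbolic, so it is finitely presented and has decidable word problem [5, III.H.1.9 and III.Γ.2.6].

### Tours of boxes

We work in the upper half-space model $\mathbb H^{n+1}=\mathbb R^n\times(0,\infty)$. A **box of depth $k\ge1$** is a set
$$3^{-i}\Bigl(\bigl(a+[0,1)^n\bigr)\times(3^{-k},1]\Bigr),\qquad i\in\mathbb Z,\ a\in\mathbb Z^n.$$
Boxes of equal depth are isometric. The *corners* of a box are the vertices of its bottom face. A **tile** is a box of depth 1, and two tiles *touch* if their closures meet.

A box of depth $k$ is a disjoint union of $1+3^n+\dots+3^{(k-1)n}$ tiles. One of them, the *top tile*, has the same top face as the box. A box of depth $2k$ splits into boxes of depth $k$: one *upper* box and, under it, a grid of $3^{kn}$ *lower* boxes.

We define **tours** of boxes whose depth is a power of 2. The tour of a tile is that tile. A tour of a box of depth $2k$ is an ordering of its tiles in which consecutive tiles touch, and which is a concatenation of tours of the upper and lower boxes in some order. The reverse of a tour is a tour.

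**Lemma.** *For every box whose depth is a power of 2, and each of its corners $p$, some tour goes "down to $p$": it starts at the top tile and ends at a tile whose closure contains $p$.*

*Proof.* Depth 1 is trivial. For depth $2k$, put the lower boxes in snake order $Q_1,\dots,Q_J$. This order is defined by induction on $n$, by running through the successive layers of the grid alternately forwards and backwards. Consecutive boxes share a side face, and $Q_1$ and $Q_J$ are at corners of the grid. Reflect the order so that $p$ is a corner of $Q_J$. Note that $J=3^{kn}$ is odd.

Concatenate the following tours, which exist by induction.

1. Tour the upper box down to its corner on the top face of $Q_1$.
2. For $i=1,3,\dots,J-2$, tour $Q_i$ down to a corner shared with $Q_{i+1}$. Then tour $Q_{i+1}$ in reverse, from that corner up to its top tile.
3. Tour $Q_J$ down to $p$.

At each junction, the two tiles either both have the chosen corner in their closure, or are the top tiles of adjacent lower boxes. In both cases they touch. ∎

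### Paths in the group

Let $\varphi\colon G\to\mathbb H^{n+1}$ be a quasi-isometry. Choose an integer $\lambda\ge1$ such that every point is within $\lambda$ of $\varphi(G)$ and
$$\lambda^{-1}d(g,g')-\lambda\le d(\varphi(g),\varphi(g'))\le\lambda\, d(g,g')+\lambda .$$
Give each tile $t$ a list enumerating $\varphi^{-1}(t)$. All tiles have the same finite diameter $\delta$, so the lengths of these lists are bounded by some integer $b$.

Every box of depth $k$ contains a hyperbolic ball of radius $k/2$. Indeed, the ball of that radius about $(\frac12,\dots,\frac12,e^{-k/2})$ is a Euclidean ball reaching from height $e^{-k}$ to height $1$, so it lies in $[0,1)^n\times(3^{-k},1]$.

Let $k(r)$ be the least power of 2 that is at least $2\lambda(r+2)$. Let $N(r)$ be the number of tiles in a box of depth $k(r)$. Such a box contains a ball of radius $\lambda(r+2)$. If $\varphi(g)$ is within $\lambda$ of the centre, then the box contains $\varphi(B(g,r))$.

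A tour with at least $2N(r)$ tiles is a concatenation of tours of boxes of depth $k(r)$, and any $2N(r)$ consecutive tiles include one of these in full. Therefore:

$(\ast)$ *The lists of any $2N(r)$ consecutive tiles of a tour together contain a ball of radius $r$ in $G$.*

Concatenating the lists along a tour gives a sequence $g_0,\dots,g_M$ of distinct elements of $G$. Since $G$ is infinite, the Lemma and $(\ast)$ make $M$ as large as we wish. Put $f(r)=b(2N(r)+2)$, a computable nondecreasing function. These sequences have two properties.

- **(i)** *There is an integer $K$, independent of the tour, with $d(g_i,g_{i+1})\le K$.* By $(\ast)$ with $r=0$, the tiles listing $g_i$ and $g_{i+1}$ are at most $2N(0)$ places apart. So $d(\varphi(g_i),\varphi(g_{i+1}))\le(2N(0)+1)\delta$, which bounds $d(g_i,g_{i+1})$.
- **(ii)** *Any $f(r)$ consecutive terms contain a ball of radius $r$.* They span at least $2N(r)+2$ consecutive tiles, and include the whole lists of all these tiles except perhaps the first and last. So $(\ast)$ applies.

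### The subshift

On $B(1,K)^G$, put $R(x)=x(1)$, so that $R_x(g)=g\,x(g)$. Let $X$ be the set of $x$ that satisfy, for all $g\in G$ and $r\in\mathbb N$, the condition
$$P(g,r):\qquad\{R_x^i(g):0\le i\le f(r)\}\ \text{ contains a ball of radius }r.$$
This condition depends only on the restriction of $g^{-1}x$ to $B(1,Kf(r))$. It can be decided from that restriction, since $f$ is computable and the word problem of $G$ is decidable. So $X$ is an effective subshift, and it is space-filling provided it is nonempty.

Given $\rho\in\mathbb N$, take a sequence as above with $M\ge2f(\rho)$. By (ii), after a left translation we may assume that $B(1,\rho)\subseteq\{g_0,\dots,g_{f(\rho)}\}$. Put $x(g_i)=g_i^{-1}g_{i+1}$ for $i<M$, and $x(g)=1$ elsewhere. By (i), $x\in B(1,K)^G$. By (ii), $x$ satisfies $P(g,r)$ whenever $g\in B(1,\rho)$ and $r\le\rho$.

Thus any finitely many of the closed conditions $P(g,r)$ can be satisfied together, and $X$ is nonempty by compactness. This proves Theorem 2. ∎
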